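\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}

\begin{document}
\title{Truthful Facility Assignment with Additive Resource Augmentation:\\
Five Extra Seats Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In truthful facility assignment, $n$ agents with private locations in a metric
space must be assigned, without payments, to capacitated facilities so that the
total distance is small. Caragiannis, Filos-Ratsikas, Frederiksen, Hansen and
Tan proved that Serial Dictatorship has approximation ratio $\log(n+1)$ when
every capacity is \emph{doubled}. We show that a logarithmic ratio needs only a
constant \emph{additive} augmentation. With five extra seats per facility, for
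every metric and all capacities, there is a polynomial-time
truthful-in-expectation mechanism with ratio $O(\log n)$.

The result follows from a general reduction: five extra seats per facility make
any online assignment algorithm truthful, at the loss of a constant factor on
every input. The mechanism offers each agent a choice of lotteries, and we
analyze it with a potential function. We also show that lotteries are needed for
a logarithmic ratio, and that the reduction is impossible without extra seats.
\end{abstract}

\section{Introduction}

The \emph{facility assignment problem} asks for an assignment of agents to
facilities of limited capacity, such as pupils to schools or patients to
doctors. Facilities have public positions in a metric space, each agent has a
private position, and the \emph{social cost} is the total distance between the
agents and their facilities. No money changes hands, and we want a mechanism
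under which no agent gains by lying about her position.

Caragiannis et al.~\cite{CFFHT} proposed to study this problem under
\emph{resource augmentation}: the mechanism gets larger capacities than the
optimum it is compared with. Their main theorem concerns Serial Dictatorship
(SD), in which agents take turns picking the nearest facility with a free seat.
When all capacities are multiplied by $g$, the ratio of SD is $2^n-1$ for $g=1$,
$\log(n+1)$ for $g=2$, and $g/(g-2)$ for $g\ge3$.

Multiplying capacities is expensive. To obtain the logarithmic guarantee, a
school with a thousand seats has to add a thousand more. One would prefer to add
a few seats per school, but Caragiannis et al.\ remark that a variant of their
lower bound rules out a significant gain from doing so. We show that this
obstacle disappears when agents can be offered lotteries.

\subsection{Our results}

Our main result (Theorem~\ref{thm:main}) is a truthful-in-expectation mechanism
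with ratio $O(\log n)$ that never assigns more than $c_j+5$ agents to a facility
of capacity $c_j$. With $c_j+6$ seats the ratio is at most $68H_n$, where $H_n$
is the $n$-th harmonic number. There is no assumption on the metric, the number
of facilities, or the capacities. To our knowledge, this is the first truthful
mechanism with a polylogarithmic ratio for arbitrary capacities under constant
additive augmentation.

We derive it from a reduction (Theorem~\ref{thm:red}). Given any online
algorithm for the problem, we construct a truthful online mechanism that uses
five extra seats per facility and whose expected cost, on every input, is within
a constant factor of the algorithm's. Guarantees for online algorithms therefore
carry over to truthful mechanisms. For example, the ratio becomes constant for
agents drawn independently from an unknown distribution
(Corollary~\ref{cor:other}).

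Two lower bounds (Theorem~\ref{thm:lb}) show that both ingredients are needed.
With any constant number of extra seats, every \emph{universally} truthful
mechanism has ratio $2^{\Omega(\sqrt{\log n})}$. This includes SD and its
random-order version RSD. With no extra seats, truthfulness costs online
mechanisms more than a polylogarithmic factor.

We do not obtain a constant worst-case ratio, and we do not remove the
augmentation. Section~\ref{sec:disc} returns to these questions.

\subsection{Related Work}

The closest work is~\cite{CFFHT}, which also proves that RSD has ratio at most
$n$ without augmentation. Charikar et al.~\cite{CHHHR} show that this is tight
up to a factor $O(\sqrt{\log n})$. They also prove a lower bound of
$2^{\Omega(\sqrt{\log n})}$ for truthful-in-expectation mechanisms that see only
the agents' rankings of the facilities, a model studied in~\cite{ACR}. Like the
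model of~\cite{CFFHT}, ours lets the mechanism use reported positions.

Without incentives, the online version of the problem is known as \emph{online
transportation}. Kalyanasundaram and Pruhs~\cite{KP} analyzed it with doubled
capacities, and Arndt, Ascher and Pruhs~\cite{AAP} analyzed the greedy algorithm
for larger factors. Additive augmentation was studied by Chung, Pruhs and
Uthaisombut~\cite{CPU}, who obtain a polylogarithmic competitive ratio with one
extra server per site. They do not consider strategic agents. For random arrival
order, Raghvendra~\cite{Rag} obtained the optimal ratio $\Theta(\log n)$, and we
use a version of his algorithm as a subroutine.

The idea of steering selfish agents so that they imitate an online algorithm
comes from the work on posted prices by Cohen, Eden, Fiat and
Je\.z~\cite{CEFJ}; see also~\cite{BGKP}. For metric matching, those papers use
money and treat lines and trees. We use lotteries in place of prices and allow
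any metric.

\section{Preliminaries}

There are $n$ agents and $m$ facilities in a metric space with distance $d$.
Facility $j$ has public position $F_j$ and integer capacity $c_j\ge1$, with
$\sum_jc_j\ge n$. Agent $i$ has private position $A_i$, and her cost for
facility $j$ is $d(A_i,F_j)$. We write $\OPT$ for the minimum social cost of an
assignment that respects the capacities $c_j$.

A mechanism \emph{with $s$ extra seats} maps reported positions to a random
assignment in which every facility $j$ always receives at most $c_j+s$ agents.
Its \emph{ratio} is the worst-case ratio of its expected social cost to $\OPT$.
It is \emph{truthful-in-expectation} if, whatever the others report, each agent
minimizes her expected cost by reporting her true position. It is
\emph{universally truthful} if it is a distribution over deterministic truthful
mechanisms.

An algorithm or mechanism is \emph{online} if it reads the reports in a given
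order and assigns each agent irrevocably before reading the next report. By an
\emph{online algorithm} we mean one that respects the original capacities $c_j$.
It need not be truthful.

For an integer $s\ge5$ we use the constants
\[
q=1+\frac2s,\qquad \beta=\frac2q,\qquad \eta=2e^{-1/2}-1,\qquad
\gamma=\beta-1-2\eta,\qquad \kappa_s=\frac{1+\beta}{\gamma}.
\]
We have $\gamma>0$, because $\beta\ge10/7>1.428$ and $1+2\eta<1.427$. The
constant $\kappa_s$ decreases with $s$, and $\kappa_5<1000$, $\kappa_6<34$.

\section{Approximation Guarantees for the Urn Mechanism}

This section proves the following two theorems.

\begin{theorem}\label{thm:main}
For every $s\ge5$ there is a polynomial-time truthful-in-expectation mechanism
with $s$ extra seats whose ratio is at most $2\kappa_sH_n$.
\end{theorem}

\begin{theorem}\label{thm:red}
For every $s\ge5$ and every online algorithm $\ALG$, possibly randomized, there
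is a truthful-in-expectation online mechanism with $s$ extra seats such that, on
every sequence of positions, its expected social cost is at most $\kappa_s$
times the expected cost of $\ALG$.
\end{theorem}

The proof has four steps.
\begin{enumerate}
\item We define the mechanism. It keeps the free seats in urns, one per
facility, and lets each agent choose the urn she draws from.
\item We prove two estimates for the distribution used in the draws.
\item We build from this distribution a potential that measures how far the
seats are from their urns, and show that it pays for each agent. This gives
Theorem~\ref{thm:red}.
\item We apply the reduction to an algorithm for random arrival order. This
gives Theorem~\ref{thm:main}.
\end{enumerate}

For integers $x,y\ge0$, let
\[
\theta(x,y)=\prod_{i=x}^{x+y-1}\frac{i}{i+q}.
\]
For $k\ge1$, let $X_k$ be a random variable on $\{1,\dots,k\}$ with
$\Pr[X_k\le x]=\theta(x,k-x)$ for $0\le x\le k$. This is a distribution
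function: it increases with $x$, from $0$ at $x=0$ to $1$ at $x=k$.

\begin{definition}[The urn mechanism]
Simulate $\ALG$ on the reports, and let $k_j$ be the capacity that $\ALG$ has
left at facility $j$. There is an urn for each facility $j$, which initially
contains the $c_j+s$ seats of that facility. The \emph{radius} of a seat in urn
$j$ is the distance from the seat's facility to $F_j$. Each urn is kept sorted
by non-increasing radius, and urn $j$ is \emph{open} if $k_j\ge1$.

A \emph{draw} from an open urn $j$ samples a fresh copy of $X_{k_j}$ and displays
the first $s+X_{k_j}$ seats of the urn. The next agent, with report $a$, is
processed as follows.
\begin{enumerate}
\item Select an open urn $h$ that minimizes the expected distance from $a$ to
the nearest displayed seat.
\item Draw from urn $h$. Remove the displayed seat nearest to $a$ and give it to
the agent, breaking ties in favor of the earliest seat in the urn.
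\item Pass $a$ to $\ALG$, which assigns it to some facility $j$. If $j\ne h$,
move the $(s+1)$-st seat of urn $j$ to urn $h$. Decrease $k_j$ by one.
\end{enumerate}
\end{definition}

Here is the intuition. Under SD, an agent who takes another agent's seat can
force the latter to travel twice as far, and this effect cascades. In the urn
mechanism, an agent who takes a seat from the ``wrong'' urn leaves a foreign
seat in it. Later users of that urn each run a risk of being shown only foreign
seats, so they share the cost of the intrusion. The first $s$ foreign seats
create no such risk, since at least $s+1$ seats are displayed.

\begin{lemma}\label{lem:truth}
The urn mechanism is well defined, uses $s$ extra seats, and is
truthful-in-expectation.
\end{lemma}

\begin{proof}
Before each agent is processed, urn $j$ has exactly $k_j+s$ seats. This holds
initially. Processing an agent reduces by one both the size of the urn of the
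facility chosen by $\ALG$ and its counter, and leaves all other sizes unchanged.
Some urn is open because $\sum_jc_j\ge n$, and the urn of the facility chosen by
$\ALG$ is open, so it has an $(s+1)$-st seat. Every seat is given out at most
once, so facility $j$ receives at most $c_j+s$ agents.

The urns and counters that an agent faces do not depend on her report, and her
assignment is final after Step~2. Her report therefore only determines an urn
and a choice among the displayed seats. A truthful report makes both choices
optimally.
\end{proof}

The next lemma contains all that we need to know about $\theta$. For $x\ge0$ and
$y\ge1$, put
\[
\sigma(x,y)=1-\theta(x,y)>0,\qquad S(x,y)=\sum_{u=1}^{x}\frac qu\,\theta(u,y).
\]

\begin{lemma}\label{lem:theta}
We have \textup{(a)} $\beta\sum_{l\ge0}\theta(1,l)\le s$, and \textup{(b)}
$S(x,y)\le q\ln\bigl(1/\sigma(x,y)\bigr)$ for all $x\ge0$, $y\ge1$.
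\end{lemma}

\begin{proof}
For (a), let $z_l=(l+q)\theta(1,l)\ge0$. Then $z_0=q$ and
$z_{l+1}=(l+1)\theta(1,l)$, so $z_l-z_{l+1}=(q-1)\theta(1,l)$. Telescoping gives
$\sum_l\theta(1,l)\le q/(q-1)$, and $\beta q/(q-1)=s$.

For (b), we first show that for $v\ge0$ and $y\ge1$,
\begin{equation}\label{eq:sigma}
\sigma(v,y)\le \frac{Ky}{v+y},\qquad\text{where } K=\frac{q(v+1)}{v+q}.
\end{equation}
We use induction on $y$. For $y=1$ both sides equal $q/(v+q)$. For $y\ge2$, put
$k=v+y$. Since $\theta(v,y)=\theta(v,y-1)\frac{k-1}{k-1+q}$, the induction
hypothesis gives
\[
\sigma(v,y)=\frac{q+(k-1)\sigma(v,y-1)}{k-1+q}\le\frac{q+K(y-1)}{k-1+q}.
\]
The last expression is at most $Ky/k$ if and only if $qk\le K(k+(q-1)y)$. After
substituting for $K$, this reads $v+y\le(v+1)y$, which is true. This
proves~\eqref{eq:sigma}.

For $u\ge1$, the definition of $\theta$ gives
$\theta(u-1,y)=\theta(u,y)\cdot\frac{u-1}{u-1+q}\cdot\frac{u+y-1+q}{u+y-1}$.
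Hence
\[
\sigma(u-1,y)-\sigma(u,y)=\theta(u,y)\,\frac{qy}{(u-1+q)(u+y-1)}.
\]
Combining this with~\eqref{eq:sigma} for $v=u-1$, we get
\begin{align*}
\frac qu\,\theta(u,y)
&=\bigl(\sigma(u-1,y)-\sigma(u,y)\bigr)\frac{(u-1+q)(u+y-1)}{uy}\\
&\le q\left(1-\frac{\sigma(u,y)}{\sigma(u-1,y)}\right)
\le q\ln\frac{\sigma(u-1,y)}{\sigma(u,y)}.
\end{align*}
Summing over $u=1,\dots,x$ and using $\sigma(0,y)=1$ proves (b).
\end{proof}

We now construct the potential. For $k\ge1$ and $0\le N\le k+s$, let
$p_k(N)=\Pr[s+X_k\le N]$. Thus $p_k(N)=0$ for $N\le s$, and
$p_k(s+x)=\theta(x,k-x)$ for $0\le x\le k$.

\begin{lemma}\label{lem:psi}
There are non-decreasing functions $\psi_k:\{0,\dots,k+s\}\to\mathbb R$, for
$k\ge0$, with $\psi_k(0)=0$ and the following properties for all $k\ge1$.
\begin{enumerate}
\item[\textup{(P1)}] If $N\le s$, then $\psi_{k-1}(N)\le\psi_k(N)$.
\item[\textup{(P2)}] If $N>s$, then
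$\psi_k(N)-\psi_{k-1}(N-1)=1+\beta p_k(N)$.
\item[\textup{(P3)}] If $N<k+s$, then
$(1-p_k(N))\bigl(\psi_k(N+1)-\psi_k(N)\bigr)\le1+\min\{p_k(N),\eta\}$.
\item[\textup{(P4)}] If $s<N<k+s$, then
$(1-p_k(N))\bigl(\psi_{k-1}(N)-\psi_{k-1}(N-1)\bigr)\le1+p_k(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y\ge0$ define
\[
U_y=\beta\sum_{l=0}^{y-1}\theta(1,l),\qquad
\Psi(x,y)=U_y+x+\beta\sum_{u=1}^x\theta(u,y).
\]
Set $\psi_k(N)=NU_k/s$ for $0\le N\le s$, and $\psi_k(s+x)=\Psi(x,k-x)$ for
$0\le x\le k$. The two definitions agree at $N=s$. Property (P1) holds because
$U_k$ increases with $k$. Property (P2) is the identity
$\Psi(x,y)-\Psi(x-1,y)=1+\beta\theta(x,y)$.

For $N<s$, the increment $\psi_k(N+1)-\psi_k(N)=U_k/s$ lies in $[0,1]$ by
Lemma~\ref{lem:theta}(a). This gives (P3) in that range.

Now let $N=s+x$ and $y=k-x\ge1$. We have $U_y-U_{y-1}=\beta\theta(1,y-1)$, and
$\theta(u+1,y-1)=(1+q/u)\,\theta(u,y)$ for $u\ge1$. Therefore
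\begin{equation}\label{eq:inc}
\Psi(x+1,y-1)-\Psi(x,y)
=1+\beta\sum_{u=1}^x\bigl(\theta(u+1,y-1)-\theta(u,y)\bigr)=1+\beta S(x,y).
\end{equation}
In particular, $\psi_k$ is non-decreasing. Write $\sigma=\sigma(x,y)=1-p_k(N)$.
Since $\beta q=2$, Lemma~\ref{lem:theta}(b) gives
\begin{equation}\label{eq:key}
\sigma\bigl(1+\beta S(x,y)\bigr)\le\sigma+2\sigma\ln(1/\sigma)
\le\min\{2-\sigma,\ 2e^{-1/2}\}=1+\min\{p_k(N),\eta\}.
\end{equation}
Here we used $\sigma\ln(1/\sigma)\le1-\sigma$, and the fact that
$\sigma+2\sigma\ln(1/\sigma)$ is maximized at $\sigma=e^{-1/2}$. This proves
(P3). For $x\ge1$, the difference in (P4) is $\Psi(x,y-1)-\Psi(x-1,y)$.
By~\eqref{eq:inc} it equals $1+\beta S(x-1,y)\le1+\beta S(x,y)$, so (P4) also
follows from~\eqref{eq:key}.
\end{proof}

Let $N_i(r)$ be the number of seats in urn $i$ whose radius exceeds $r$, and
define
\[
\Phi_i=\int_0^\infty\psi_{k_i}(N_i(r))\,dr,\qquad \Phi=\sum_i\Phi_i.
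\]
The potential $\Phi$ is finite and non-negative, and it is initially zero.

\begin{lemma}\label{lem:step}
Fix the state before an agent at position $a$ is processed, and fix the facility
$j$ to which $\ALG$ assigns her. Let $C$ be her expected cost and let
$\Delta\Phi$ be the change in potential. Then
\[
\gamma C+\E[\Delta\Phi]\le(1+\beta)\,d(a,F_j).
\]
\end{lemma}

\begin{proof}
Put $\delta=d(a,F_j)$. For an open urn $i$, let $Y_i$ be the radius of the last
displayed seat in a draw, and write
\[
P_i(r)=\Pr[Y_i>r]=p_{k_i}(N_i(r)),
\]
where all quantities refer to the state before the step. Let
$f=\E[Y_j]=\int_0^\infty P_j(r)\,dr$. The agent could use urn $j$ and take its
last displayed seat, so
\begin{equation}\label{eq:own}
C\le\delta+f.
\end{equation}
Let $h$ be the selected urn, and let $Z$ be the radius of the seat she takes.
Since the urn is sorted, $Z\ge Y_h$.

\emph{Case 1: $h=j$.} Fix $r$, and abbreviate $k=k_j$, $N=N_j(r)$ and
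$p=P_j(r)$. If $N\le s$, the integrand of $\Phi_j$ at $r$ does not increase, by
(P1) and monotonicity. If $s<N<k+s$, the count drops to $N-1$ with probability
at least $p$ and otherwise stays at $N$. By (P4) and (P2), the expected new
integrand is then at most
\[
\psi_{k-1}(N-1)+(1-p)\bigl(\psi_{k-1}(N)-\psi_{k-1}(N-1)\bigr)
\le\psi_k(N)-(\beta-1)p.
\]
If $N=k+s$, then $p=1$, the count drops, and the new integrand is at most
$\psi_k(N)-(\beta-1)p$ by (P2). Integrating over $r$ gives
$\E[\Delta\Phi]\le-(\beta-1)f\le-\gamma f$. By~\eqref{eq:own},
$\gamma C+\E[\Delta\Phi]\le\gamma\delta\le(1+\beta)\delta$.

\emph{Case 2: $h\ne j$.} Only urns $j$ and $h$ change. Let $\rho^*$ be the
radius, in urn $j$, of the seat that is moved. We have $N_j(r)>s$ exactly when
$r<\rho^*$. For such $r$, both $N_j(r)$ and $k_j$ drop by one, and (P2) applies.
For $r\ge\rho^*$, the count is unchanged, $P_j(r)=0$, and (P1) applies. Hence
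\begin{equation}\label{eq:source}
\Delta\Phi_j\le-\rho^*-\beta f.
\end{equation}

Next consider urn $h$. Among all its seats, let $b$ be the one nearest to $a$,
with ties broken in favor of the earliest. Let $\ell$ be the distance from $a$
to $b$, and let $\rho$ be the radius of $b$. If $b$ is displayed, the agent takes
it. Otherwise every displayed seat has radius at least $\rho$. In both cases
$Z\ge\max\{Y_h,\rho\}$.

The agent's cost is at least $\ell$. It is also at least
$Z-d(a,F_h)\ge Y_h-\ell-\rho$. So it is at least
$\ell+\max\{0,Y_h-\rho-2\ell\}$, and taking expectations gives
\begin{equation}\label{eq:cost}
C\ge\ell+\int_{\rho+2\ell}^\infty P_h(r)\,dr.
\end{equation}

The moved seat is joined to $F_h$ by a path through $F_j$, $a$ and $b$. Its new
radius is therefore at most $R=\rho^*+\delta+\ell+\rho$. The count $N_h(r)$ can
increase only by one, and only if $Z\le r<R$. This requires $\rho\le r<R$ and
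$Y_h\le r$. The last event has probability $1-P_h(r)$, which is zero if
$N_h(r)=k_h+s$. The counter $k_h$ is unchanged, so monotonicity and (P3) give
\begin{align*}
\E[\Delta\Phi_h]
&\le\int_\rho^R\bigl(1+\min\{P_h(r),\eta\}\bigr)\,dr\\
&\le\rho^*+\delta+\ell+2\eta\ell+\int_{\rho+2\ell}^\infty P_h(r)\,dr
\ \le\ \rho^*+\delta+(1+2\eta)C.
\end{align*}
The last inequality uses~\eqref{eq:cost} and its consequence $\ell\le C$. Adding
\eqref{eq:source} and using $f\ge C-\delta$ from~\eqref{eq:own}, we obtain
\[
\E[\Delta\Phi]\le\delta+(1+2\eta)C-\beta(C-\delta)=(1+\beta)\delta-\gamma C.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Feasibility and truthfulness are Lemma~\ref{lem:truth}. The simulated algorithm
sees only the reports, so its assignments are independent of the draws.
Condition on its random choices and sum Lemma~\ref{lem:step} over the agents.
Since $\Phi$ starts at zero and ends non-negative, the expected social cost is
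at most $(1+\beta)/\gamma=\kappa_s$ times the cost of $\ALG$. Now average over
the random choices of $\ALG$.
\end{proof}

\subsection{The approximation ratio under a random order}

A mechanism is free to process the agents in a random order. The following lemma
is essentially due to Raghvendra~\cite{Rag}, and the algorithm is a limiting case
of his. We include a proof, which also covers $\sum_jc_j>n$.

\begin{lemma}\label{lem:ro}
There is a deterministic polynomial-time online algorithm whose expected cost is
at most $2H_n\OPT$ when the agents arrive in uniformly random order.
\end{lemma}

\begin{proof}
Replace facility $j$ by $c_j$ copies. The algorithm maintains an auxiliary
matching $M$ between the agents seen so far and the copies. When the $t$-th
agent arrives, it finds an $M$-augmenting path from her to an unmatched copy that
minimizes the total length $\alpha_t$ of the edges outside $M$. This is a
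shortest-path computation. It assigns the agent to that copy and augments $M$
along the path. A matched copy stays matched, so no copy is assigned twice.

Let $\omega_t$ be the total length of the edges of $M$ on the path. By the
triangle inequality, the agent's cost is at most $\alpha_t+\omega_t$. The final
matching $M$ has length $\sum_t(\alpha_t-\omega_t)\ge0$, so the total cost is at
most $2\sum_t\alpha_t$.

Fix an optimal matching $O$ and condition on the first $t-1$ arrivals. From each
of the $n-t+1$ remaining agents, follow edges of $O$ and $M$ alternately. Since
$O$ covers all agents, this yields vertex-disjoint $M$-augmenting paths whose
edges outside $M$ belong to $O$. The $t$-th agent is uniform among the remaining
ones, so $\E[\alpha_t]\le\OPT/(n-t+1)$. Summing over $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Capacities above $n$ can be reduced to $n$ without changing $\OPT$. Choose a
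uniformly random order and run the urn mechanism with the algorithm of
Lemma~\ref{lem:ro}. Theorem~\ref{thm:red} applies to each order, so the mechanism
is truthful-in-expectation and has expected cost at most
$2\kappa_sH_n\OPT$. Each step takes polynomial time, since an open urn $j$ has
only $k_j$ possible displays, with explicit rational probabilities.
\end{proof}

Other online algorithms give further guarantees. When $\sum_jc_j=n$, there is a
randomized $O(\log^2n)$-competitive algorithm against an oblivious
adversary~\cite{BBGN} and a deterministic $(8m-5)$-competitive
algorithm~\cite{HI}. In a finite metric space, if the positions are drawn
independently from a common unknown distribution, there is an algorithm with
expected cost $O(\E[\OPT])$~\cite[Corollary~1.3]{FMV}. Theorem~\ref{thm:red}
turns these into the following.

\begin{corollary}\label{cor:other}
Suppose $\sum_jc_j=n$. With five extra seats, there are truthful-in-expectation
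online mechanisms with
\begin{enumerate}
\item ratio $O(\min\{m,\log^2n\})$ for every fixed order of the agents;
\item expected social cost $O(\E[\OPT])$ for independent, identically
distributed positions in a finite metric space, without knowledge of the
distribution.
\end{enumerate}
\end{corollary}

\section{Lower bounds for universally truthful and online mechanisms}

\begin{theorem}\label{thm:lb}
The following hold for infinitely many $n$, on instances with $\sum_jc_j=n$.
\begin{enumerate}
\item For each fixed $s\ge0$, every universally truthful mechanism with $s$
extra seats has ratio $2^{\Omega(\sqrt{\log n})}$, even on the line.
\item For a fixed order of the agents, every truthful-in-expectation online
mechanism with no extra seats has ratio $2^{\Omega((\log n)^{1/3})}$.
\end{enumerate}
\end{theorem}

Statement~1 shows that no universally truthful mechanism can match
Theorem~\ref{thm:main}. Its proof adapts the line instance of~\cite{CFFHT} and
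the impersonation argument of~\cite{CHHHR}. Statement~2, compared with the
$O(\log^2n)$ bound of~\cite{BBGN}, shows that Theorem~\ref{thm:red} is false for
$s=0$.

\begin{proof}[Proof of Statement 1]
Let $k\ge2$ and $D=(s+1)2^{k^2+4k+2}$. Place facilities at $F_0=-1$ and at
$F_j=2^j$ for $1\le j\le k$. Their capacities are $c_j=2^{kj}D$ for
$0\le j\le k$, and $n=\sum_jc_j=(s+1)2^{O(k^2)}$. Each agent independently has
\emph{type} $j$, meaning position $2^j$, with probability $c_j/n$.

Send up to $c_j$ agents of type $j$ to $F_j$, and the other agents to the
remaining seats. The first group costs at most $2D$. The number of agents of
type $j$ has mean $c_j$ and variance at most $c_j$, and each other agent costs at
most $2^{k+1}$. Hence
\[
\E[\OPT]\le2D+2^{k+1}(k+1)\sqrt{2^{k^2}D}\le3D.
\]

Consider a deterministic truthful mechanism with expected social cost $C$. Call
the set of facilities that an agent can obtain by varying her report her
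\emph{menu}. The menu is independent of her type, and she receives a nearest
facility in it. Let $\pi_j$ be the probability that $F_j$ is missing from the
menu of a uniformly random agent. An agent of type $j\ge1$ whose menu misses
$F_j$ pays at least $1$, so $C\ge\sum_{j\ge1}c_j\pi_j$.

An agent of type $j<k$ strictly prefers $F_{j+1}$ to $F_0$, so she receives $F_0$
only if her menu misses $F_{j+1}$. An agent of type $k$ who receives $F_0$ pays
more than $2^k$. The expected number of agents sent to $F_0$ is therefore at most
\[
\sum_{j<k}c_j\pi_{j+1}+2^{-k}C=2^{-k}\sum_{j\ge1}c_j\pi_j+2^{-k}C\le2^{1-k}C.
\]
The capacities force this number to be at least $D-ks\ge D/2$, so
$C\ge2^kD/4$. The same bound holds for every distribution over deterministic
truthful mechanisms, and the ratio is at least $2^k/12$.
\end{proof}

\begin{proof}[Proof of Statement 2]
Let $k\ge2$, $\varepsilon=2^{-k^2}$ and $W=2^{k^2+k}+1$. The metric space is a
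complete $W$-ary tree of depth $k$, including the points on its edges. An edge
from depth $\ell$ to depth $\ell+1$ has length $2^\ell$. Every non-root node
holds a facility of capacity one, and $n=2^{O(k^3)}$ is the number of these
nodes. For a node $v$ of depth $\ell$, every facility off the path from the root
to $v$ is at distance at least $2^\ell$ from $v$.

The distribution of an agent's facility depends only on her report and the
earlier ones, so we can choose the positions one at a time. The \emph{load} of a
facility is the sum of the probabilities with which the agents placed so far
receive it. It never exceeds one. We build a path $v_0,v_1,\dots$ from the root
$v_0$. Let $\lambda_\ell=\sum_{i=1}^\ell(1-\mathrm{load}(v_i))$, measured at the
start of stage $\ell$, so that $\lambda_0=0$.

In stage $\ell<k$, examine the children $u$ of $v_\ell$ in turn. If the next
agent would have expected cost more than $\varepsilon$ when placed at $u$, place
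her there and continue. If this happens $W-1$ times, stop the construction, since
the cost already exceeds $2^k$. Otherwise we find a child $u$ for which that cost
would be at most $\varepsilon$. Set $v_{\ell+1}=u$, and place the next agent on
the edge from $v_\ell$ to $u$, at distance $1/2$ from $v_\ell$. This ends the
stage.

This agent could report $u$, so by truthfulness her expected cost is at most
$2^\ell-1/2+\varepsilon$. She receives one of $v_1,\dots,v_\ell$ with probability
at most $\lambda_\ell$. Her distance to $u$ is $2^\ell-1/2$, and her distance to
every facility outside $\{v_1,\dots,v_{\ell+1}\}$ is at least $2^\ell+1/2$. If
$\mu$ is the probability that she receives such an outside facility, then
\[
(1-\lambda_\ell)(2^\ell-1/2)+\mu\le2^\ell-1/2+\varepsilon.
\]
Hence $\mu\le\varepsilon+2^\ell\lambda_\ell$, and
$\lambda_{\ell+1}\le\lambda_\ell+\mu\le\varepsilon+2^k\lambda_\ell$. If all $k$
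stages are completed, then $\lambda_k\le\varepsilon\sum_{i<k}2^{ki}\le1/2$. We
then place the next agent at $v_k$, and her expected cost is at least $2^{k-1}$.

It remains to complete the instance and bound $\OPT$. Match each agent placed at
a node to that node. Match the agent placed on an edge in stage $\ell\ge1$ to
$v_\ell$, at cost $1/2$. Match the one from stage $0$, if any, to a child of the
root other than $v_1$ at which no agent was placed, at cost $3/2$. Such a child
exists because at most $W-2$ agents preceded her. Place the remaining agents at
the unmatched facilities. Then $\OPT\le k$, while the mechanism's cost is at
least $2^{k-1}$ whether or not the construction stopped early. The ratio is at
least $2^{k-1}/k$.
\end{proof}

\section{Discussion}\label{sec:disc}

A logarithmic ratio for truthful facility assignment does not require doubling
the capacities: five extra seats per facility are enough. The comparison with SD
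comes with qualifications. Our mechanism is randomized and uses distances rather
than rankings, as does its choice of urn. Its constant is larger, and for a
facility with fewer than five seats, adding five is more than doubling.

The result one would most like is a truthful mechanism with a constant ratio and
no augmentation. We have neither proved nor refuted that such a mechanism exists,
and we do not know whether a constant ratio is possible with a constant number of
extra seats. Theorem~\ref{thm:lb} shows that a mechanism of the first kind could
be neither universally truthful nor online in a fixed order. We also do not know
the smallest $s$ for which Theorem~\ref{thm:red} holds with some constant. By our
results it lies between one and five.

\begin{thebibliography}{99}
\bibitem{ACR} N.~Anari, M.~Charikar, and P.~Ramakrishnan. Distortion in metric
matching with ordinal preferences. In \emph{Proceedings of EC}, 2023.

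\bibitem{AAP} S.~Arndt, J.~Ascher, and K.~Pruhs. Resource augmentation analysis
of the greedy algorithm for the online transportation problem.
arXiv:2307.08832, 2023.

\bibitem{BBGN} N.~Bansal, N.~Buchbinder, A.~Gupta, and J.~Naor. A randomized
$O(\log^2k)$-competitive algorithm for metric bipartite matching.
\emph{Algorithmica}, 68(2):390--403, 2014.

\bibitem{BGKP} M.~Bender, J.~Gilbert, A.~Krishnan, and K.~Pruhs. Competitively
pricing parking in a tree. arXiv:2007.07294, 2020.

\bibitem{CFFHT} I.~Caragiannis, A.~Filos-Ratsikas, S.~K.~S. Frederiksen, K.~A.
Hansen, and Z.~Tan. Truthful facility assignment with resource augmentation: An
exact analysis of serial dictatorship. arXiv:1602.08023, 2016.

\bibitem{CHHHR} M.~Charikar, A.~Haqi, J.~Hastings, Y.~Huang, and
P.~Ramakrishnan. Sublinear metric distortion for matching. arXiv:2611.05777,
2026.

\bibitem{CPU} C.~Chung, K.~Pruhs, and P.~Uthaisombut. The online transportation
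problem: On the exponential boost of one extra server. In \emph{Proceedings of
LATIN}, pages 228--239, 2008.

\bibitem{CEFJ} I.~R. Cohen, A.~Eden, A.~Fiat, and \L.~Je\.z. Pricing online
decisions: Beyond auctions. In \emph{Proceedings of SODA}, 2015.

\bibitem{FMV} J.~Fakcharoenphol, P.~Manurangsi, and P.~Vajanopath.
$O(1)$-competitive stochastic online metric matching in general metrics.
arXiv:2611.39159, 2026.

\bibitem{HI} T.~Harada and T.~Itoh. A nearly optimal deterministic algorithm for
online transportation problem. In \emph{Proceedings of ICALP}, 2025.

\bibitem{KP} B.~Kalyanasundaram and K.~Pruhs. The online transportation problem.
\emph{SIAM Journal on Discrete Mathematics}, 13(3):370--383, 2000.

\bibitem{Rag} S.~Raghvendra. A robust and optimal online algorithm for minimum
metric bipartite matching. In \emph{Proceedings of APPROX/RANDOM}, 2016.
\end{thebibliography}

\end{document}
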